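\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question}{Question}

\def\alt{{\rm alt}}
\def\KR{{\rm KR}}
\def\low{{\rm low}}
\def\Hom{{\rm Hom}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\gl{\mathfrak{gl}}

\begin{document}
\title{Crossing changes in torus links and tangencies of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for large $p$, crossing changes between distinct components turn the torus link $T_{p,pn}$ into a link with few twist regions hardly faster than they turn it into the unlink. Hence the construction that determines the alternating number of torus knots in braid index 4 has no analogue in large braid index. We also show that tangencies of high order account for a vanishing share of the intersections among many symplectic plane curves. Both results come from a new invariant of links coloured by points of the plane, which we extract from $\gl_N$ homology.
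\end{abstract}
\maketitle

\section{Introduction}
The \emph{alternating number} $\alt(K)$ is the Gordian distance from a knot or link $K$ to the set of alternating ones~\cite{Kawauchi}. For torus knots of braid index $p$, it grows by at least $\lfloor (p-1)^2/4\rfloor$ per full twist asymptotically~\cite{Abe,Kanenobu}. This is about half of the total linking number $\binom p2$ of a full twist. Feller, Pohlmann and Zentner~\cite{FPZ} attain this rate for $p=4$. They change two crossings in every full twist and collect what remains in a bounded number of twist regions. They ask whether the rate is attained for all $p$, and suggest that their construction might generalize. Our first result says that it does not, and that for large $p$ it misses by a factor tending to two.

\begin{thm}\label{thm:links}
Let $N\geq 2$, $p\geq N^2$ and $n\geq1$ be integers. Suppose that a link with a diagram with $r$ twist regions is obtained from $T_{p,pn}$ by $a$ crossing changes between distinct components and $b$ crossing changes of a component with itself. Then
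\[
a\;\geq\;\frac{N-1}{N+1}\binom p2 n-10N(b+r+p).
\]
\end{thm}

Here a twist region is a disc containing a two-strand braid $\sigma_1^k$, with either orientation on each strand. A diagram has $r$ twist regions if $r$ disjoint such discs contain all its crossings.

Note that $\binom p2n$ crossing changes between distinct components produce the unlink. If $b+r=o(n)$, then Theorem~\ref{thm:links} with $N=\lfloor\sqrt p\rfloor$ shows that asymptotically at most about $p^{3/2}n$ of them can be saved. The rate $\lfloor (p-1)^2/4\rfloor$ is then out of reach for every $p\geq9$. The theorem also applies to constructions for torus knots that take place inside the full twists, since one may close up that part of the braid separately.

Theorem~\ref{thm:links} does not settle the question of~\cite{FPZ} itself. It shows that a positive answer for torus links needs linearly many twist regions or linearly many self-crossing changes. The known constructions for $p=5$ and $p=6$~\cite{JLPZ,BFLZ} are of the first kind.

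A twist region is the link of a tangency between two complex curves, and the same method applies to surfaces in $\CP^2$. By a \emph{smooth arrangement of degree $e$} we mean smoothly embedded, closed, connected, oriented surfaces $C_1,\dots,C_p\subset\CP^2$ such that
\begin{itemize}
\item each $C_i$ has genus at most $\frac12(e-1)(e-2)$;
\item near each point where several $C_i$ meet, their union is diffeomorphic, preserving all orientations, to a union of distinct smooth complex curves in $\C^2$;
\item some complex line meets each $C_i$ transversally and positively in $e$ points, and these $pe$ points are distinct.
\end{itemize}
Smooth symplectic curves of degree $e$ whose intersections are modelled on complex ones form such an arrangement, after a diffeomorphism of $\CP^2$. Indeed, they are $J$-holomorphic for a common $J$, and one can use a generic $J$-holomorphic line~\cite{Gromov,GS}. Counted with multiplicity, the surfaces intersect $\binom p2e^2$ times.

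\begin{thm}\label{thm:curves}
Let $N\geq2$, and consider a smooth arrangement of $p\geq 2N^2$ surfaces of degree $e$. For each point $z$ at which exactly two of the surfaces meet, let $k_z$ be their intersection multiplicity. Then
\[
\sum_z\max(k_z-2N,\,0)\;\leq\;\frac3N\binom p2e^2 .
\]
In particular, the points $z$ with $k_z\geq k$ account for a share $O(1/k+1/\sqrt p)$ of all intersections, uniformly in $e$.
\end{thm}

For algebraic curves of bounded degree, Ellenberg, Solymosi and Zahl~\cite{ESZ} bound the number of points of tangency by $O(p^{3/2})$, and Zahl~\cite{Zahl} treats higher orders. These bounds are stronger where they apply, but they rest on auxiliary polynomials, which are unavailable for symplectic or smooth surfaces. For topological obstructions to arrangements of lines and conics see~\cite{RS,GP}. We know of no earlier topological argument that makes the share in Theorem~\ref{thm:curves} tend to zero.

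Both proofs compare a lower and an upper bound for one link invariant $V$. To define it, we deform $\gl_N$ homology~\cite{KR} in two directions at once. One is Gornik's deformation~\cite{Gornik}, from which Lobb~\cite{Lobb} and Wu~\cite{WuFilt} obtained analogues of Rasmussen's invariant. The other is the link splitting deformation of Batson and Seed~\cite{BS}, developed further in~\cite{CLS,GH}; see~\cite{Sano} for recent work on concordance when $N=2$. Together they assign to each component a point of the plane. A saddle changes $V$ by at most $(N-1)/2$, but a crossing change between components carrying different points changes it by at most $1$, however large $N$ is.

The exponent $3/2$ is suggested by work of Gorsky and Hogancamp~\cite{GH}. They relate the deformed HOMFLY homology of $T_{p,pn}$ to the $n$-th power of the ideal generated by the alternating polynomials in $p$ points of the plane, which has elements of degree about $p^{3/2}n$. We do not use their computation. For $N=2$, our argument returns the known rate $p(p-2)/4$ for even $p$, so the whole gain comes from $N\geq3$.

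\section{An invariant of coloured links}\label{sec:invariant}
Fix $N\geq2$. We use the equivariant $\gl_N$ foams of Robert and Wagner~\cite{RW}, with equivariant parameters specialized to $t,2t,\dots,Nt$, where $t$ has $q$-degree $2$. Put $f(X)=\prod_{j=1}^N(X-jt)$. Edges of webs have thickness between $1$ and $N$, and we call those of thickness $1$ thin. A dot on a thin edge $\epsilon$ is an endomorphism $X_\epsilon$ of $q$-degree $2$. Dots on the boundary edges of a web commute with all foams. We need the following facts; see~\cite{RW,ETW,WuEq}, and~\cite{RoseWedrich} for (F2).

\begin{enumerate}[label=(F\arabic*)]
\item A closed web $W$ has a state space $F(W)$. This is a free graded $\C[t]$-module whose graded rank is the Murakami--Ohtsuki--Yamada polynomial of $W$, and $F$ takes disjoint unions to tensor products. A thin circle gives $\C[t][X]/(f)$, with $1$ in $q$-degree $1-N$. Birth and death of a circle have $q$-degree $1-N$ and act as unit and Frobenius trace.
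\item After inverting $t$, the module $F(W)$ splits into summands of rank one. They are indexed by the ways of labelling each edge of thickness $k$ by a $k$-element subset of $\{1,\dots,N\}$, such that at each vertex one label is the disjoint union of the other two. A dot on a thin edge labelled $j$ acts as $jt$.
\item Let $\Omega_k$ be the web that merges $k$ thin edges into one and splits it again. There are foams of $q$-degree $\binom k2$ from $k$ parallel thin edges to $\Omega_k$ and back, with composite $\pm\prod_{i<j}(X_i-X_j)$.
\item Diagrams of tangled webs have complexes of webs. Up to homotopy equivalence and grading shifts, these are invariant under Reidemeister moves, under sliding a vertex past a strand, and under twisting the two edges at a vertex. The complex of a crossing of two edges of thickness $N$ is a single shifted web, consisting of two parallel edges.
\end{enumerate}

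We grade complexes by
\[
\deg=q\text{-degree}+2\cdot\text{homological degree},
\]
and $\{j\}$ raises $\deg$ by $j$. ``Degree'' will always mean $\deg$. View a crossing with both strands pointing upwards. Let $X_1,X_2$ be the dots on the left and right incoming edges, and $X_1',X_2'$ those on the left and right outgoing edges. Let $I$ be the oriented resolution, and let $B=\Omega_2$. On both, $X_1+X_2=X_1'+X_2'$. We normalize the foams $\mu\colon B\to I$ and $\delta\colon I\to B$ of (F3) so that both composites equal $X_1-X_2'$. The complexes of a positive and a negative crossing are
\[
B\xrightarrow{\ \mu\ }I\{1\}\qquad\text{and}\qquad I\{-1\}\xrightarrow{\ \delta\ }B,
\]
with $B$ in homological degree $0$. Thus the differential $\partial$ has degree $2$. With these conventions, the second and third Reidemeister moves cause no shift. A positive kink shifts by $\{2-N\}$ and a negative kink by $\{N-2\}$. A positive crossing stacked on $B$ is equivalent to $B\{1\}$.

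A \emph{colour} is a point $(x,y)\in\{1,\dots,N\}\times\C$. A \emph{coloured link} is an oriented link with a colour on each component. Let $D$ be a diagram of one. At a crossing, let $(x_l,y_l)$ and $(x_r,y_r)$ be the colours of the strands entering on the left and on the right, and put $u=y_l-y_r$. Define a map $h$ opposite to $\partial$, namely $h=u\delta$ at a positive crossing and $h=u\mu$ at a negative one. Then $h^2=0$ and
\begin{equation}\label{eq:curvature}
\partial h+h\partial=u(X_1-X_2')=y_l(X_1-X_2')+y_r(X_2-X_1').
\end{equation}
Take the tensor product over all crossings, with the usual signs. The right-hand sides of~\eqref{eq:curvature} cancel along the components of $D$. So $\partial+th$ is a differential of degree $2$ on the state spaces of the resolutions of $D$, and it is odd with respect to homological degree. We denote this complex by $C(D)$ and its homology by $H(D)$.

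Modulo $t$, the complex $C(D)$ computes the ordinary Khovanov--Rozansky homology $\KR(D)$. We write $\low(D)$ for the lowest degree occurring in $\KR(D)$. By Gaussian elimination, $C(D)$ is the sum of a contractible complex and a complex whose generators form a basis of $\KR(D)$. This has three consequences.
\begin{enumerate}[label=(H\arabic*)]
\item $H(D)$ vanishes in degrees below $\low(D)$.
\item If $\KR(D)$ lies in one homological degree, then $H(D)$ is generated in the degrees occurring in $\KR(D)$.
\item A chain map that induces an isomorphism on $\KR$ is a homotopy equivalence.
\end{enumerate}

\begin{lemma}\label{lem:split}
The module $H(D)[t^{-1}]$ is a sum of modules of rank one, indexed by the labellings of the components of $D$ by $1,\dots,N$. The summand of a labelling comes from the resolution with $I$ at crossings of equal labels and $B$ at all other crossings.
\end{lemma}
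\begin{proof}
The dots on the edges of $D$ commute with the differential. So, by (F2), $C(D)[t^{-1}]$ splits according to labellings of these edges. At each crossing, the map $X_1-X_2'=X_1'-X_2$ is null-homotopic, by means of $\delta$ or $\mu$. Hence a summand is acyclic unless its labelling is constant along components. If it is constant, then at each crossing only $I$ is admissible when the two labels agree, and only $B$ when they differ. The summand therefore has rank one.
\end{proof}

The first coordinates of the colours form one such labelling. Let $\pi_x$ be the projection of $H(D)$ to its summand. Let $w(D)$ be the signed number of crossings between strands of equal colour.

\begin{definition}
For a coloured link $L$ with diagram $D$, we set
\[
V(L)=\tfrac12\min\{\deg\alpha : \alpha\in H(D)\text{ homogeneous},\ \pi_x(\alpha)\neq0\}+\tfrac12(N-2)\,w(D).
\]
\end{definition}

\begin{lemma}\label{lem:invariance}
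Each Reidemeister move gives a homotopy equivalence of the complexes $C(D)\{(N-2)w(D)\}$ that has degree zero and respects labellings. In particular, $V$ is an invariant of coloured links.
\end{lemma}
\begin{proof}
We follow the obstruction argument used for braids in~\cite{GH}. It suffices to treat the first two moves with all orientations, and the braid-like third moves~\cite{Polyak}. Let $(C,\partial,h)$ and $(C',\partial',h')$ belong to the two tangles of the move, with the shift for a kink included. Let $\Phi_0\colon (C,\partial)\to(C',\partial')$ be the homotopy equivalence of (F4).

The complex $\Hom(C,C')$ has cohomology only in homological degree zero. For the first two moves, this is because one side is a single web. For the third move, the complex of a braid is invertible, so $\Hom(C,C')$ is equivalent to the endomorphisms of the identity web.

By~\eqref{eq:curvature}, $\partial h+h\partial$ and $\partial'h'+h'\partial'$ are the same combination of boundary dots, which commutes with all foams. We construct homogeneous maps $\Phi_j$ of homological degree $-2j$ with
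\[
\partial'\Phi_j-\Phi_j\partial=\Phi_{j-1}h-h'\Phi_{j-1}\qquad(j\geq1).
\]
The right-hand side is a cycle in $\Hom(C,C')$, by the previous equation, the equality just noted, and $h^2=h'^2=0$. Its homological degree is negative, so it is a boundary, and $\Phi_j$ exists. The finite sum $\sum_j t^j\Phi_j$ has degree zero and intertwines $\partial+th$ with $\partial'+th'$. Tensored with the identity on the rest of the diagram, it is a homotopy equivalence by (H3). It commutes with dots outside the move, so it respects labellings.
\end{proof}

\begin{prop}\label{prop:properties}
The invariant $V$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is additive under split union and takes the value $(1-N)/2$ on the unknot.
\item Let $\Sigma$ be a smooth oriented surface with coloured components, properly immersed in $S^3\times[0,1]$ as a cobordism from $L_0$ to $L_1$. Suppose that all double points are positive and join different colours, and that every component of $\Sigma$ meets $L_0$. Then
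\[
V(L_0)\leq V(L_1)-\tfrac12(N-1)\chi(\Sigma).
\]
\item If $L_-$ arises from $L_+$ by changing a positive crossing between different colours, then
\[
V(L_-)\leq V(L_+)\leq V(L_-)+1 .
\]
\end{enumerate}
In particular, a saddle between equal colours changes $V$ by at most $(N-1)/2$, and any crossing change alters $V$ by at most $N-1$.
\end{prop}
\begin{proof}
(i) By the K\"unneth theorem over $\C[t]$, the homology of a split union, modulo torsion, is the tensor product of the homologies modulo torsion. The projection $\pi_x$ is the product of the two projections, so the lowest degrees in their images add. For the unknot, $1$ has a nonzero component in every summand.

(iii) Let $D_\pm$ be diagrams that differ at the crossing. For $\lambda\in\C$, define
\begin{align*}
\psi&\colon C(D_+)\to C(D_-),&\psi|_B&=1,&\psi|_I&=ut,\\
\varphi&\colon C(D_-)\to C(D_+),&\varphi|_B&=ut+\lambda(X_1-X_1'),&\varphi|_I&=1.
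\end{align*}
The differential at the crossing is $(\mu,ut\delta)$ for $D_+$ and $(ut\mu,\delta)$ for $D_-$, and $X_1=X_1'$ on $I$. So $\psi$ and $\varphi$ are chain maps, of degrees $0$ and $2$. Both respect labellings. We evaluate them on the summand of $x$ by Lemma~\ref{lem:split}. If $x_l\neq x_r$, they act by $1$ and $(u+\lambda(x_l-x_r))t$. If $x_l=x_r$, then $u\neq0$ and they act by $ut$ and $1$. For generic $\lambda$, both are therefore nonzero on this summand, which gives (iii).

(ii) Present $\Sigma$ by a movie of diagrams, read from $L_1$ to $L_0$. Its steps are Reidemeister moves, births, deaths, saddles, and changes of a positive crossing between different colours. We give each step a chain map, measuring degrees in $C(D)\{(N-2)w(D)\}$. For Reidemeister moves and crossing changes we take Lemma~\ref{lem:invariance} and $\psi$, of degree $0$. For births and deaths we take the maps of (F1), of degree $1-N$.

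After Reidemeister moves, a saddle relates a diagram $D_+$ to its oriented resolution $D_0$ at a positive crossing between equal colours. There $u=0$, so $C(D_0)\{1\}$ is a subcomplex of $C(D_+)$. We use the inclusion in one direction. For the other direction, put
\[
g=\frac{f(X_1)-f(X_2)}{X_1-X_2}.
\]
The labels of the two incoming edges of $B$ differ, and state spaces are free. So, by (F2), $g$ acts as zero on every resolution with $B$ at this crossing. Hence the map that is $0$ on $B$ and $g$ on $I$ is a chain map $C(D_+)\to C(D_0)$. When both labels equal $j$, it acts by $f'(jt)\neq0$. The two saddle maps have degrees $1+(N-2)$ and $(2N-3)-(N-2)$, both equal to $N-1$.

After inverting $t$, each step induces a matrix with respect to Lemma~\ref{lem:split}. An entry vanishes unless the two labellings extend to a locally constant labelling of that piece of $\Sigma$. The entry belonging to $x$ is nonzero. Since every component of $\Sigma$ meets $L_0$, the only labelling of $\Sigma$ that restricts to $x$ on $L_0$ is $x$. So the composite $\Phi$ satisfies $\pi_x\Phi=c\,\pi_x$ with $c\neq0$. Its degree is $-(N-1)\chi(\Sigma)$, which proves (ii).

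For the last claim, note that a crossing change between equal colours consists of two saddles.
\end{proof}

\section{Lower bounds for links with few twist regions}\label{sec:lower}
For $k\in\Z$, let $P_k=T_{2,2k}$ with parallel orientation. Let $A_k$ be the two-strand torus link with antiparallel orientation and linking number $k$.

\begin{lemma}\label{lem:twists}
For all $k\in\Z$ and all colourings, $V(A_k)\geq1-N$. Moreover, $V(P_k)\geq k+1-N$ if the two colours differ, and $V(P_k)\geq(N-1)k+1-N$ if they agree.
\end{lemma}
\begin{proof}
The two-component unlink has $V=1-N$. So the claims on $P_k$ for $k\leq0$ follow from Proposition~\ref{prop:properties}.

For $m\geq0$, let $E_m$ be the closure of $\sigma_1^m$. We have $\low(E_0)=2-2N$, and the closure of $B$ has lowest degree $3-2N$. The two resolutions of one crossing of $E_m$ contribute $\KR(E_{m-1})\{1\}$ and, by absorbing the other crossings, the closure of $B\{m-1\}$. By induction, $\low(E_m)\geq m+2-2N$. Now (H1) gives the claims on $P_k$ for $k>0$, because $w(E_{2k})$ is $0$ or $2k$ in the two cases.

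If the colours of $A_k$ agree, then one saddle turns it into the unknot, and the claim follows. Suppose they differ. For $k\geq0$, use Proposition~\ref{prop:properties}(iii). For $k<0$, let $D_-$ be the standard diagram of $A_k$. Let $D_+$, $D_0$ and $D_B$ arise from it by replacing one crossing by a positive crossing, by $I$ and by $B$. The long exact sequences of the two crossings, whose connecting maps have degree $2$, give
\[
\low(D_-)\geq\min\bigl(\low(D_B),\low(D_0)-1\bigr)\geq\min\bigl(\low(D_+),\low(D_0)-1\bigr).
\]
The diagram $D_0$ is an unknot with $2|k|-1$ negative kinks, so
\[
\low(D_0)=1-N+(2|k|-1)(N-2)\geq-1.
\]
A second Reidemeister move turns $D_+$ into the standard diagram of $A_{k+1}$. By induction, $\low(D_-)\geq2-2N$, and (H1) applies.
\end{proof}

Let $s$ be the extension of Rasmussen's invariant to links~\cite{BW}. We recall its properties from~\cite{BW,CC}. It vanishes on the unknot, satisfies $s(L\sqcup L')=s(L)+s(L')-1$, and changes by at most $1$ under a saddle. For a crossing change, $0\leq s(L_+)-s(L_-)\leq2$. The closure of a positive braid with $c$ crossings on $p$ strands has $s=c-p+1$. Finally, $|s(P_k)-2k|\leq1$ and $|s(A_k)|\leq1$.

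\begin{prop}\label{prop:lower}
Let $L$ be a link with components $L_1,\dots,L_p$ of pairwise distinct colours. If $L$ has a diagram with $r$ twist regions, then
\[
V(L)\geq\tfrac12s(L)+\tfrac12(N-2)\sum_i s(L_i)-(N-1)(6r+p).
\]
\end{prop}
\begin{proof}
In each twist region, take the largest even number $2|k|$ of consecutive crossings. Two saddles, each between equal colours, split these off as a link $P_k$ or $A_k$. After $2r$ saddles we obtain the split union of $r$ such links and a link $L'$ with $p$ components and at most $r$ crossings. At most $r$ crossing changes turn $L'$ into the unlink.

Let $\kappa$ be the sum of the indices $k$ of all the $P_k$. Let $\kappa_i$ be the sum over those $P_k$ whose two strands both belong to $L_i$. Proposition~\ref{prop:properties} and Lemma~\ref{lem:twists} give
\begin{align*}
V(L)&\geq V(L')+\kappa+(N-2)\sum_i\kappa_i-2(N-1)r\\
&\geq\kappa+(N-2)\sum_i\kappa_i-(N-1)(3r+p/2).
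\end{align*}
The same decomposition gives $|s(L)-s(L')-2\kappa|\leq4r$ and $|s(L')|\leq2r+p$. Hence
\[
\kappa\geq\tfrac12s(L)-(3r+p/2).
\]
Apply this to the diagram of $L_i$ obtained by erasing the other components. These diagrams have at most $r$ twist regions in total, so
\[
\sum_i\kappa_i\geq\tfrac12\sum_is(L_i)-(3r+p/2).
\]
Substituting both estimates proves the claim.
\end{proof}

\section{Upper bounds for torus links}\label{sec:upper}
The upper bound comes from merging $N$ strands into one edge of thickness $N$. Such edges pass through each other at the cost of a grading shift.

\begin{prop}\label{prop:upper}
Let $d=mN$. Colour $T_{d,dn}$ so that its components fall into $m$ groups, each with colours $(1,y),\dots,(N,y)$ for some $y$ depending on the group. Let $w$ be $2n$ times the number of pairs of components of equal colour. Then
\[
2V(T_{d,dn})\leq nd(m+N-2)+(N-1)d+(N-2)w.
\]
\end{prop}
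\begin{proof}
Let $D$ be the closure of $n$ positive full twists on $d$ strands, so that $w(D)=w$. The full twist is central, so we may assume that each group consists of consecutive strands. Let $Z$ arise from $D$ by inserting one copy of $\Omega_N$ in each group. The coordinate $y$ is constant on a group, and the sums of the incoming and the outgoing dots of $\Omega_N$ agree. Hence $\partial+th$ is again a differential for $Z$, and (H2) applies to $Z$.

By (F4), we may absorb the crossings within each group into $\Omega_N$ and slide all other crossings onto the edges of thickness $N$. So the complex of $Z$ with differential $\partial$ is homotopy equivalent to the closure of $m$ copies of $\Omega_N$, placed in a single homological degree $i$ and shifted in $q$-degree by some $j$. The state space of this closure has graded rank $([N]!)^m$, with top $q$-degree $m\binom N2$. We determine $i$ and $j$.

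Invert $t$ and label every strand by its coordinate $x$. As in Lemma~\ref{lem:split}, this gives a summand of rank one. Its homological degree is the number of crossings between equal labels. Hence
\[
i=2nN\binom m2 .
\]

In the graded Euler characteristic, a positive crossing becomes $B-q^{-1}I$. This is the $R$-matrix of quantum $\gl_N$, with eigenvalue $q$ on the exterior square and $-q^{-1}$ on the symmetric square. The $m$ webs $\Omega_N$ have image $(\Lambda^N\C^N)^{\otimes m}$. This representation is irreducible, and its Young diagram has $N$ rows and $m$ columns. The full twist acts on it by $q^{-2c}$, where $c=N\binom m2-m\binom N2$ is the sum of the contents of the Young diagram. Hence $j=-2nc$, and
\[
j+2i=2n\Bigl(N\binom m2+m\binom N2\Bigr)=nd(m+N-2).
\]
By (H2), the module $H(Z)$ is generated in degrees at most $j+2i+m\binom N2$.

The foams of (F3) give chain maps $C(D)\to C(Z)\to C(D)$, each of degree $m\binom N2$. Their composite is, up to sign, the product of the differences $X_k-X_l$ over all pairs of strands in a common group. This product is nonzero on the summand of $x$. So some generator of $H(Z)$ maps to a class $\alpha\in H(D)$ with $\pi_x(\alpha)\neq0$, and
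\[
\deg\alpha\leq j+2i+2m\binom N2=nd(m+N-2)+(N-1)d.\qedhere
\]
\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:links}]
First let $p=MN$. Colour the components of $T=T_{p,pn}$ bijectively by $\{1,\dots,N\}\times\{1,\dots,M\}$, and let $L$ be the resulting link. Write $a=a_++a_-$, where $a_+$ counts the changes from a positive to a negative crossing. By Propositions~\ref{prop:properties} and~\ref{prop:upper},
\[
V(L)\leq\tfrac12np(M+N-2)+\tfrac12(N-1)p+a_-+(N-1)b.
\]
The components of $T$ are unknots, and $s(T)=p(p-1)n-p+1$. Therefore
\[
\tfrac12s(L)\geq\binom p2n-\tfrac12p-a_+-b\qquad\text{and}\qquad\tfrac12\sum_is(L_i)\geq-b.
\]
Proposition~\ref{prop:lower} now yields
\[
V(L)\geq\binom p2n-a_+-(N-1)\bigl(b+6r+\tfrac32p\bigr).
\]
Comparing the two bounds, and using $p-1-(M+N-2)=(M-1)(N-1)$, we find
\begin{equation}\label{eq:rectangle}
a\geq\frac{(M-1)(N-1)}{MN-1}\binom p2n-6(N-1)(b+r+p).
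\end{equation}

For general $p\geq N^2$, put $M=\lfloor p/N\rfloor\geq N$ and $p'=MN$. Choose $p'$ components uniformly at random and erase the others. This turns $T$ into $T_{p',p'n}$ and does not increase $b$ or $r$. Each of the $a$ crossing changes survives with probability $\binom{p'}2/\binom p2$. Since $p\leq p'+N-1$ and $p'\geq N^2$, this probability is at least $\frac45\cdot\frac34=\frac35$. Apply~\eqref{eq:rectangle} to the sublink, take the expectation, and divide by the probability. The theorem follows because $\frac{(M-1)(N-1)}{MN-1}\geq\frac{N-1}{N+1}$ for $M\geq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
By averaging over subarrangements, we may assume that $p=2N^2$. Colour the surfaces bijectively by $\{1,\dots,N\}\times\{1,\dots,2N\}$, and put $d=pe$. Let $S$ be the set of points $z$ with $k_z>2N$. Using the complex local models, perturb all other intersection points into positive transverse double points.

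Removing a tubular neighbourhood of the line leaves a four-ball in which the surfaces bound $T_{d,d}$. Remove in addition a small ball around each point of $S$ and around one generic point of each $C_i$, and join these balls by tubes that miss the surfaces. We obtain an immersed cobordism $\Sigma$ from a link $L_0$ to $T_{d,d}$. Here $L_0$ is the split union of $p$ unknots and the links $P_{k_z}$ for $z\in S$. The hypotheses of Proposition~\ref{prop:properties}(ii) hold, and the bound on the genera gives
\[
-\chi(\Sigma)\leq p(e-1)^2+2|S|.
\]
By Lemma~\ref{lem:twists},
\[
V(L_0)\geq\sum_{z\in S}(k_z+1-N)-\tfrac12(N-1)p.
\]
Each colour occurs $e$ times in $T_{d,d}$. So Proposition~\ref{prop:upper} applies with $m=d/N$ and $w=d(e-1)$, and gives
\[
2V(T_{d,d})\leq d^2/N+(N-2)de+(N-1)d.
\]
Combining these with Proposition~\ref{prop:properties}(ii), and using $e^2-e+2\leq2e^2$, we obtain
\begin{align*}
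\sum_{z\in S}(k_z-2N+2)&\leq\frac{p^2e^2}{2N}+\tfrac12(N-2)pe^2+\tfrac12(N-1)p(e^2-e+2)\\
&\leq\Bigl(\frac{p}{2N}+\frac{3N}2\Bigr)pe^2=5N^3e^2\leq\frac3N\binom p2e^2.
\end{align*}
This proves the inequality. It shows that the points with $k_z\geq4N$ account for a share of at most $6/N$. For the last claim, take $N$ maximal with $4N\leq k$ and $2N^2\leq p$; if there is no such $N\geq2$, the claim is trivial.
\end{proof}

\section{Perspectives}
Two obstacles separate Theorem~\ref{thm:links} from a negative answer to the question of~\cite{FPZ}. First, a self-crossing change may alter $V$ by $N-1$. This accounts for the term $b$, and it is the reason why the method says nothing about arbitrary crossing changes in knots. Second, we control $V$ on an alternating link only up to an error proportional to its number of twist regions.

The corresponding limitation in Theorem~\ref{thm:curves} is the loss of $2N$ at each point of tangency. Unlike the algebraic bound of~\cite{ESZ}, the theorem therefore gives no information on ordinary tacnodes.

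\begin{question}
Are there symplectic arrangements of arbitrarily many curves in which ordinary tacnodes account for a fixed positive share of all intersections?
\end{question}

A positive answer would separate symplectic from algebraic arrangements at a quantitative level, and would show that the restriction to high orders in Theorem~\ref{thm:curves} is necessary. We also do not know whether the saving of order $p^{3/2}n$ allowed by Theorem~\ref{thm:links} can be realized.

\begin{thebibliography}{99}
\bibitem{Abe} T.~Abe, \emph{An estimation of the alternation number of a torus knot}, J. Knot Theory Ramifications 18 (2009).
\bibitem{BFLZ} S.~Baader, P.~Feller, L.~Lewark and R.~Zentner, \emph{Khovanov width and dealternation number of positive braid links}, arXiv:1610.04534.
\bibitem{BS} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).
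\bibitem{BW} A.~Beliakova and S.~Wehrli, \emph{Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. 60 (2008).
\bibitem{CLS} S.~Cautis, A.~Lauda and J.~Sussan, \emph{Curved Rickard complexes and link homologies}, J. Reine Angew. Math. 769 (2020).
\bibitem{CC} A.~Cavallo and C.~Collari, \emph{Slice-torus concordance invariants and Whitehead doubles of links}, Canad. J. Math. 72 (2020).
\bibitem{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. 117 (2018).
\bibitem{ESZ} J.~Ellenberg, J.~Solymosi and J.~Zahl, \emph{New bounds on curve tangencies and orthogonalities}, Discrete Anal. (2016).
\bibitem{FPZ} P.~Feller, S.~Pohlmann and R.~Zentner, \emph{Alternating numbers of torus knots with small braid index}, arXiv:1508.05825.
\bibitem{GP} M.~Golla and P.~Pokora, \emph{Topological inequalities for conic-line arrangements with some prescribed singularities}, arXiv:2610.12192.
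\bibitem{GS} M.~Golla and L.~Starkston, \emph{The symplectic isotopy problem for rational cuspidal curves}, Compos. Math. 158 (2022).
\bibitem{Gornik} B.~Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.
\bibitem{GH} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022).
\bibitem{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem{JLPZ} K.~Jin, A.~Lowrance, E.~Polston and Y.~Zheng, \emph{On the Turaev genus of torus knots}, arXiv:1703.02506.
\bibitem{Kanenobu} T.~Kanenobu, \emph{Upper bound for the alternation number of a torus knot}, Topology Appl. 157 (2010).
\bibitem{Kawauchi} A.~Kawauchi, \emph{On alternation numbers of links}, Topology Appl. 157 (2010).
\bibitem{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).
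\bibitem{Lobb} A.~Lobb, \emph{A slice genus lower bound from $\mathfrak{sl}(n)$ Khovanov--Rozansky homology}, Adv. Math. 222 (2009).
\bibitem{Polyak} M.~Polyak, \emph{Minimal generating sets of Reidemeister moves}, Quantum Topol. 1 (2010).
\bibitem{RW} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. 11 (2020).
\bibitem{RoseWedrich} D.~Rose and P.~Wedrich, \emph{Deformations of colored $\mathfrak{sl}(N)$ link homologies via foams}, Geom. Topol. 20 (2016).
\bibitem{RS} D.~Ruberman and L.~Starkston, \emph{Topological realizations of line arrangements}, Int. Math. Res. Not. (2019).
\bibitem{Sano} T.~Sano, \emph{$y$-ified Khovanov homology, Koszul duality, and knot concordance}, arXiv:2612.02249.
\bibitem{WuFilt} H.~Wu, \emph{On the quantum filtration of the Khovanov--Rozansky cohomology}, Adv. Math. 221 (2009).
\bibitem{WuEq} H.~Wu, \emph{Equivariant colored $\mathfrak{sl}(N)$-homology for links}, J. Knot Theory Ramifications 21 (2012).
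\bibitem{Zahl} J.~Zahl, \emph{Counting higher order tangencies for plane curves}, arXiv:1807.06580.
\end{thebibliography}
\end{document}
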